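\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand*{\Rplus}{\mathbb{R}_{+}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\cl}{\mathrm{cl}}

\title{An algorithm for weighted $3$-matroid intersection\\ with ratio below $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M_1,\ldots,M_k$ be matroids on a finite set $E$, given by independence oracles, and let $w:E\to\Q_+$. The \emph{weighted $k$-matroid intersection problem} asks for a set of maximum weight that is independent in all $k$ matroids.

Lee, Sviridenko and Vondr\'ak (\textit{Math. Oper. Res.} 35 (2010), 795--806) obtained the approximation ratio $k-1+\epsilon$, and it has remained open whether a ratio below $2$ is possible for $k=3$. We give a deterministic polynomial time algorithm with ratio $1.96$. We also obtain the ratio $(k+1)/2+\epsilon$ for every fixed $k$, which extends Berman's bound for $k$-dimensional matching to arbitrary matroids.
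\end{abstract}

\section{Introduction}
Let $M_1,\ldots,M_k$ be matroids on a set $E$ of weighted elements. A subset of $E$ is a \emph{common independent set} if it is independent in every $M_i$. For $k=2$, Edmonds' algorithm finds a common independent set of maximum weight (see \cite{Schrijver}). For $k\geq 3$ the problem contains $k$-dimensional matching and is NP-hard. We say that an algorithm has \emph{ratio} $\rho$ if the optimum is never more than $\rho$ times the weight of its output. The greedy algorithm has ratio $k$.

Lee, Sviridenko and Vondr\'ak showed that local search has ratio $k-1+\epsilon$ for arbitrary weights \cite{LSV}, and $k/2+\epsilon$ for unit weights \cite{LSVmatching}. For three matroids, Linhares, Olver, Swamy and Zenklusen \cite{LOSZ} obtained ratio $2$ by rounding the linear relaxation. More recent progress concerns larger $k$. Singer and Thiery \cite{ST25} reached $(k+1)/(2\ln 2)$, Feldman and Ward \cite{FW} reached $(k+1)\ln 2+\epsilon$, and Singer and Thiery \cite{ST26} then reached $k/2+o(k)$. The best leading constant for growing $k$ is the subject of \cite{Settling}. In the first hard case, $k=3$, the ratio has stayed at $2$. Improving it is posed as an open problem in \cite{ST26}.

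More is known for partition matroids, and in fact for $k$-set packing. Berman \cite{Berman} showed that local search on the \emph{squares} of the weights has ratio $(k+1)/2+\epsilon$. Neuwohner \cite{Neuwohner} and Thiery and Ward \cite{TW} improved on this by using larger exchanges. These analyses merge several feasible exchanges into one. In a general matroid a union of feasible exchanges need not be feasible, and this is identified in \cite{ST25} as the obstacle to extending them.

In this paper we solve the problem for $k=3$: local search on squared weights has ratio $1.96$ for any three matroids. On the way we show that it has ratio $(k+1)/2+\epsilon$ for any $k$ matroids. For $k=4$ and $k=5$, for instance, this gives $2.5+\epsilon$ and $3+\epsilon$ in place of $3+\epsilon$ and $4+\epsilon$. We claim no improvement as $k\to\infty$.

Our use of minors is in the spirit of the method of Gijswijt and Pap \cite{GP} for weighted fractional matroid matching. They record the weights in a chain of flats, solve an easier problem in the minors between these flats, and lift the solution to the original matroid. A chain also appears in our analysis, with the flats spanned by the heaviest elements of a local optimum. An exchange lemma that holds along the whole chain at once replaces the merging of exchanges. In a minor between two members of the chain we can then absorb one matroid into the weights, so that the easier problem is the intersection of two matroids.

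Some other ingredients also have precedents. Nested sets of conflicts, similar to our levels, and averaging over shifted weight intervals appear in \cite{ST25}. Treating two matroids by alternating paths while paying for the others is the method of \cite{LSV}. Singling out the elements with only one conflict goes back to the unweighted analysis \cite{LSVmatching}. That the hard cases for Berman's analysis are almost unweighted was observed and used in \cite{Neuwohner}.

\section{Preliminaries}
Let $M$ be a matroid on a finite set, with rank function $r$ and closure operator $\cl$. The \emph{nullity} of a set $X$ is $\nu(X):=|X|-r(X)$. It is the least number of elements whose deletion makes $X$ independent. Nullity is monotone and supermodular:
\begin{equation}\label{supermodular}
\nu(X)+\nu(Y)\leq \nu(X\cup Y)+\nu(X\cap Y).
\end{equation}
For the matroid $M_i$ we write $r_i$, $\cl_i$ and $\nu_i$. We put $c(X):=\sum_{e\in X}c(e)$ for a function $c$ on elements, and $t^+:=\max\{t,0\}$ for a number $t$. Other matroid terminology follows \cite{Schrijver}.

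We will use the greedy algorithm in the following form.
\begin{fact}
Let $G$ be independent, let $U$ be disjoint from $G$, and let $c:U\to\Rplus$. The minimum of $c(D)$ over all $D\subseteq U$ for which $(U\setminus D)\cup G$ is independent equals
\begin{equation}\label{greedy}
\int_0^\infty \nu\big(G\cup\{e\in U\mid c(e)>t\}\big)\,dt.
\end{equation}
\end{fact}
\begin{proof}
For every feasible $D$ and every $t$, the number of $e\in D$ with $c(e)>t$ is at least the integrand. Now extend $G$ greedily by elements of $U$, in order of decreasing $c$. The set of rejected elements gives equality for every $t$.
\end{proof}

Let $\lambda$ be a positive weight function on $E$. Later we will take $\lambda=w^2$. A common independent set $A$ is \emph{$p$-optimal} for $\lambda$ if $\lambda(I)\leq\lambda(A)$ for every common independent set $I$ with $|I\setminus A|\leq p$.

Until the end of Section \ref{Minor}, we fix a $p$-optimal set $A$ and an arbitrary common independent set $B$. We may assume that they are disjoint. Indeed, replace each $b\in B$ by a new element of the same weight that is parallel to $b$ in every matroid. A common independent set contains at most one of the two copies, so $A$ remains $p$-optimal. For $t\geq 0$ define
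\begin{equation}
A_t:=\{a\in A\mid \lambda(a)>t\}.
\end{equation}

\begin{lemma}\label{cost}
Let $X\subseteq A$ and $G\subseteq B$ with $|G|\leq p$. Then
\begin{equation}
\lambda(G)\leq \lambda(X)+\sum_{i=1}^k\int_0^\infty \nu_i\big((A_t\setminus X)\cup G\big)\,dt.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{greedy}), the $i$-th integral is the weight of a set $D_i\subseteq A\setminus X$ whose deletion makes $(A\setminus X)\cup G$ independent in $M_i$. Deleting all the $D_i$ leaves a common independent set with at most $p$ elements outside $A$. Its weight is at most $\lambda(A)$.
\end{proof}

We need one result from the literature. It is the local search bound of Lee, Sviridenko and Vondr\'ak, for two matroids and a linear objective.

\begin{theorem}\label{twomatroids} \cite{LSV}
For every $\delta>0$ there is a positive integer $q=q(\delta)$ with the following property. Let $I$ and $J$ be disjoint common independent sets of two matroids, and let $u:I\cup J\to\Rplus$. Suppose that $u(G)\leq u(X)$ whenever $G\subseteq J$, $X\subseteq I$, $|G|\leq q$, $|X|\leq 2q$ and $(I\setminus X)\cup G$ is a common independent set. Then $u(J)\leq(1+\delta)u(I)$.
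\end{theorem}

\subsection*{Oracles and conventions}
The matroids are accessed only through independence oracles, and $k$ is a constant. We delete every element that is a loop in some $M_i$. The chains and minors of the next two sections occur only in the analysis. The algorithm does not compute them.

\section{A chain of flats}\label{Chain}
In each matroid $M_i$, the sets $A_t$ span a chain of flats. We first use this chain to attach numbers to the elements of $B$. Suppose that $B$ is linearly ordered, and let $B_{>b}$ be the set of elements after $b$. The \emph{level} of $b\in B$ in $M_i$ is
\begin{equation}
y_i(b):=\min\{t\geq 0\mid b\notin\cl_i(A_t\cup B_{>b})\}.
\end{equation}
The minimum exists because $B$ is independent and $A_t$ is a right-continuous step function of $t$ that is eventually empty. Thus $y_i(b)>t$ if and only if $b\in \cl_i(A_t\cup B_{>b})$.

Add the elements of $B$ to $A_t$ one at a time, from last to first. This shows that for every $t\geq 0$,
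\begin{equation}\label{independent}
A_t\cup\{b\in B\mid y_i(b)\leq t\}\text{ is independent in $M_i$},
\end{equation}
and that every final segment $B'$ of $B$ satisfies
\begin{equation}\label{segment}
|\{b\in B'\mid y_i(b)>t\}|=\nu_i(A_t\cup B')\leq |A_t|.
\end{equation}
It follows from (\ref{independent}) that for all $X\subseteq A$ and $G\subseteq B$,
\begin{equation}\label{price}
\nu_i\big((A_t\setminus X)\cup G\big)\leq |\{b\in G\mid y_i(b)>t\}|.
\end{equation}

The bound (\ref{price}) takes no account of the removal of $X$. The next lemma will allow us to gain one unit from the removal of a single element, simultaneously for all members of the chain that contain it.

\begin{lemma}\label{exchange}
Let $I$ and $K$ be disjoint independent sets in a matroid $M$, and let $a\in I$. Let $\mathcal{J}$ be a nonempty chain of subsets of $I\setminus\{a\}$ such that $a\in\cl(J\cup K)$ for all $J\in\mathcal{J}$. Then there is an $e\in K$ such that
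\begin{equation}\label{gain}
\nu(J\cup G)+\nu\big(J\cup\{a\}\cup(K\setminus G)\big)<\nu(J\cup\{a\}\cup K)
\end{equation}
for all $J\in\mathcal{J}$ and all $G\subseteq K$ with $e\in G$.
\end{lemma}
\begin{proof}
Since $\nu(J)=0$, the left side of (\ref{gain}) is at most the right side by (\ref{supermodular}). Equality means that $(M/J)|(K\cup\{a\})$ is the direct sum of its restrictions to $G$ and to $(K\setminus G)\cup\{a\}$.

Suppose that no $e$ has the required property. Then there are pairs $(J_1,G_1),\ldots,(J_n,G_n)$ giving equality, with $G_1\cup\cdots\cup G_n=K$. We number them so that $J_1\subseteq\cdots\subseteq J_n$. Put $K_j:=K\setminus(G_1\cup\cdots\cup G_j)$ for $j=0,\ldots,n$.

We show by induction that $a\in\cl(J_j\cup K_j)$ for $j=1,\ldots,n$. By the assumption if $j=1$, and by induction otherwise, $K_{j-1}$ spans $a$ in $M/J_j$. So $K_{j-1}\cup\{a\}$ contains a circuit of $M/J_j$ through $a$. This circuit lies in one summand of the direct sum, and hence avoids $G_j$. Therefore $K_j$ spans $a$ in $M/J_j$.

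As $K_n=\emptyset$, we obtain $a\in\cl(J_n)$. This contradicts the independence of $I$.
\end{proof}

\begin{proposition}\label{claws}
Suppose that $p\geq k$. Then there are a linear order of $B$ and a partition of $B$ into possibly empty sets $G_a$ $(a\in A)$, such that $\max_i y_i(b)=\lambda(a)$ for all $b\in G_a$, and
\begin{equation}\label{claw}
\sum_{b\in G_a}\Big(\lambda(b)+\lambda(a)-\sum_{i=1}^k y_i(b)\Big)\leq\lambda(a)\quad\text{for all $a\in A$}.
\end{equation}
\end{proposition}
\begin{proof}
Write $A=\{a_1,\ldots,a_m\}$ with $\lambda(a_1)\geq\cdots\geq\lambda(a_m)$, and put $P_j:=\{a_1,\ldots,a_j\}$. We remove elements from $B$ in $m$ rounds. The set $B_j$ that remains before round $j$ will be such that $P_{j-1}\cup B_j$ is a common independent set. This holds for $B_1=B$.

Consider round $j$. For every $i$ such that $P_j\cup B_j$ is dependent in $M_i$, apply Lemma \ref{exchange} in $M_i$ with $I=A$, $K=B_j$, $a=a_j$ and $\mathcal{J}=\{P_h\setminus\{a_j\}\mid h\geq j\}$. Let $e_i\in B_j$ be the element obtained. Since $\nu_i(P_j\cup B_j)=1$, inequality (\ref{gain}) with $J=P_{j-1}$ and $G=\{e_i\}$ shows that $P_j\cup(B_j\setminus\{e_i\})$ is independent in $M_i$.

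Now take these indices $i$ in turn. If $P_j$ together with the currently remaining elements is still dependent in $M_i$, then $e_i$ has not yet been removed. In that case we remove it and call $i$ \emph{used}. Let $G_{a_j}$ be the set of elements removed in this round, and $B_{j+1}:=B_j\setminus G_{a_j}$. Then $P_j\cup B_{j+1}$ is a common independent set, and the number of used indices is $|G_{a_j}|\leq k$.

After the last round $A\cup B_{m+1}$ is a common independent set. Since $A$ is $p$-optimal and $\lambda$ is positive, $B_{m+1}$ is empty. We order $B$ by time of removal, so that each $B_j$ is a final segment.

Fix $j$, and write $a:=a_j$ and $G:=G_a$. We have $A_{\lambda(a)}\subseteq P_{j-1}$, so all levels of elements of $G$ are at most $\lambda(a)$. If $i$ is used in round $j$, then the removal of $e_i$ turned a dependent set of $M_i$ into an independent one. Hence $e_i\in\cl_i(P_j\cup B_{>e_i})$, and so $y_i(e_i)=\lambda(a)$. This proves the statement about the largest level.

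For $t<\lambda(a)$ we have $A_t=P_h$ for some $h\geq j$. For a used index $i$, (\ref{gain}) and (\ref{segment}) then give
\begin{eqnarray}
\nu_i\big((A_t\setminus\{a\})\cup G\big)&\leq&\nu_i(A_t\cup B_j)-\nu_i(A_t\cup B_{j+1})-1\nonumber\\
&=&|\{b\in G\mid y_i(b)>t\}|-1.
\end{eqnarray}
For all other pairs $(i,t)$ we use (\ref{price}). Lemma \ref{cost} with $X=\{a\}$ yields
$$\lambda(G)\leq\lambda(a)+\sum_{i=1}^k y_i(G)-|G|\,\lambda(a),$$
which is (\ref{claw}).
\end{proof}

\section{A minor between two thresholds}\label{Minor}
In this section $k=3$, and the levels may come from any order of $B$. Fix thresholds $0<s<T$ and put
\begin{equation}
A':=A_s\setminus A_T,\qquad B':=\{b\in B\mid s<\max_i y_i(b)\leq T\}.
\end{equation}
We call $b\in B'$ \emph{single} if exactly one of its three levels exceeds $s$. For $b\in B'$ and $l\in\{1,2,3\}$ define
\begin{equation}
c(b):=\lambda(b)-\sum_{i=1}^3\min\{y_i(b),s\},\qquad
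g_l(b):=\begin{cases}c(b)&\text{if $b$ is single,}\\ c(b)-(y_l(b)-s)^+&\text{otherwise.}\end{cases}
\end{equation}
We also put $c(a):=\lambda(a)-s$ for $a\in A_s$.

\begin{proposition}\label{window}
Let $\delta>0$, let $q=q(\delta)$ be as in Theorem \ref{twomatroids}, and suppose that $p\geq 3q$. Then
\begin{equation}
g_l(B')\leq(1+\delta)\lambda(A')\quad\text{for $l=1,2,3$}.
\end{equation}
\end{proposition}
\begin{proof}
By symmetry we may take $l=3$, and we write $g:=g_3$. Split the elements $b\in B'$ with $g(b)>0$ into two sets. Those with $y_1(b)\leq s$ and $y_2(b)\leq s$ form $Z$, and the others form $Y$. Every element of $Z$ is single, and a single element $b$ of $Y$ has $y_3(b)\leq s$. Hence
\begin{equation}\label{gvalues}
g(b)=c(b)\text{ for $b\in Z$},\qquad g(b)=c(b)-(y_3(b)-s)^+\text{ for $b\in Y$}.
\end{equation}
It suffices to bound $g(Y)+g(Z)$.

For $i=1,2$ let $C_i:=\{b\in B\mid y_i(b)\leq s\}$, and note that $Z\subseteq C_i$. Call $I\subseteq A'\cup Y$ independent in $N_i$ if $I\cup A_T\cup C_i$ is independent in $M_i$. By (\ref{independent}) the set $A_T\cup C_i$ is independent. So $N_i$ is a matroid: it is a restriction of $M_i/(A_T\cup C_i)$, with the elements of $Y\cap C_i$ added as coloops. Taking $t=s$ and $t=T$ in (\ref{independent}) shows that $A'$ and $Y$ are independent in both $N_1$ and $N_2$.

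The first claim lifts an exchange from these minors to the original matroids.

\begin{claim}\label{lift}
Let $X\subseteq A'$, $R\subseteq A_s\setminus X$, $G\subseteq Y$ and $H\subseteq Z$, with $|G|+|H|\leq p$. Suppose that $(A'\setminus X)\cup G$ is independent in $N_1$ and $N_2$, and that $(A_s\setminus(X\cup R))\cup G\cup H$ is independent in $M_3$. Then
\begin{equation}
c(G)+c(H)\leq\lambda(X)+c(R).
\end{equation}
\end{claim}
\begin{proof}[Proof of claim.]
Apply Lemma \ref{cost} to $X$ and $G\cup H$. By (\ref{price}), the range $t<s$ contributes at most $\sum_{b\in G\cup H}\sum_i\min\{y_i(b),s\}$ to the sum of the integrals. For $t\geq s$ the first two integrands vanish, because $(A_s\setminus X)\cup G\cup C_i$ is independent in $M_i$ and $H\subseteq C_i$. The third is at most $|R\cap A_t|$, and $\int_s^\infty|R\cap A_t|\,dt=c(R)$.
\end{proof}

Next we distribute the value of $Z$ over $A'$.

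\begin{claim}\label{refund}
There is an $x:A'\to\Rplus$ with $x(A')=c(Z)$ and with the following property. For every $X\subseteq A'$ there is an $H\subseteq Z$ such that $|H|\leq|X|$, $c(H)\geq x(X)$ and $(A_s\setminus X)\cup H$ is independent in $M_3$.
\end{claim}
\begin{proof}[Proof of claim.]
If $b\in Z$ and $A_s\cup\{b\}$ were independent in $M_3$, then Claim \ref{lift} would give $c(b)\leq 0$. Hence $Z\subseteq\cl_3(A_s)$. So the independence of $(A_s\setminus X)\cup H$ already implies $|H|\leq|X|$.

Let $f(X)$ be the maximum of $c(H)$ over all $H\subseteq Z$ for which $(A_s\setminus X)\cup H$ is independent in $M_3$. By (\ref{greedy}),
$$f(X)=c(Z)-\int_0^\infty\nu_3\big((A_s\setminus X)\cup\{b\in Z\mid c(b)>t\}\big)\,dt.$$
Thus $f$ is monotone and submodular on the subsets of $A'$. We have $f(\emptyset)=0$ by the previous paragraph. We have $f(A')=c(Z)$ because $A_T\cup Z$ is independent in $M_3$, by (\ref{independent}). Add the elements of $A'$ one at a time in any order, and let $x(a)$ be the increase of $f$ when $a$ is added. Then $x\geq 0$ and $x(A')=c(Z)$, and submodularity gives $x(X)\leq f(X)$ for all $X$.
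\end{proof}

The last claim says that the amount $x(X)$ can still be collected when elements of $Y$ are added at the same time. This eliminates the third matroid.

\begin{claim}\label{eliminate}
Let $X\subseteq A'$ and $G\subseteq Y$ with $|X|\leq 2q$ and $|G|\leq q$. If $(A'\setminus X)\cup G$ is independent in $N_1$ and $N_2$, then $g(G)\leq\lambda(X)-x(X)$.
\end{claim}
\begin{proof}[Proof of claim.]
Take $H$ from Claim \ref{refund}, so that $|G|+|H|\leq p$. Put $U:=A_s\cup H$, and note that $c$ is positive on $U$. For $U'\subseteq U$ and $G'\subseteq G$, let $\kappa(U',G')$ be the minimum of $c(D)$ over all $D\subseteq U'$ for which $(U'\setminus D)\cup G'$ is independent in $M_3$.

Write $U_t:=\{e\in U\mid c(e)>t\}$. Since $U\setminus X$ is independent in $M_3$, (\ref{supermodular}) gives
$$\nu_3\big((U_t\setminus X)\cup G\big)+\nu_3(U_t)\leq\nu_3(U_t\cup G).$$
Integrating over $t$ and using (\ref{greedy}), we obtain
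\begin{equation}\label{kappa}
\kappa(U\setminus X,G)\leq\kappa(U,G)-\kappa(U,\emptyset).
\end{equation}
We bound the two terms on the right. One option is to delete all of $H$, so by (\ref{greedy}) and (\ref{price}),
$$\kappa(U,G)\leq c(H)+\int_s^\infty\nu_3(A_t\cup G)\,dt\leq c(H)+\sum_{b\in G}(y_3(b)-s)^+.$$
Next let $D\subseteq U$ be such that $U\setminus D$ is independent in $M_3$. Claim \ref{lift}, applied to the sets $\emptyset$, $D\cap A_s$, $\emptyset$ and $H\setminus D$, gives $c(H\setminus D)\leq c(D\cap A_s)$. Hence $\kappa(U,\emptyset)\geq c(H)$.

By (\ref{kappa}), there is therefore a set $D\subseteq U\setminus X$ with $c(D)\leq\sum_{b\in G}(y_3(b)-s)^+$ such that $(U\setminus(X\cup D))\cup G$ is independent in $M_3$. Claim \ref{lift}, applied to $X$, $D\cap A_s$, $G$ and $H\setminus D$, gives
$$c(G)+c(H)-c(D)\leq\lambda(X).$$
Here $c(G)-c(D)\geq g(G)$ by (\ref{gvalues}), and $c(H)\geq x(X)$.
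\end{proof}

Define $u:=\lambda-x$ on $A'$ and $u:=g$ on $Y$. Claim \ref{eliminate} with $G=\emptyset$ and $|X|=1$ shows that $u\geq 0$ on $A'$. By the same claim, Theorem \ref{twomatroids} applies to $A'$ and $Y$ in $N_1$ and $N_2$. It gives
$$g(Y)\leq(1+\delta)\big(\lambda(A')-x(A')\big)=(1+\delta)\big(\lambda(A')-g(Z)\big).$$
As $g(Z)\geq 0$, the proposition follows.
\end{proof}

\section{Algorithm for weighted $k$-matroid intersection}
Let $M_1,\ldots,M_k$ and $w:E\to\Q_+$ be given. The algorithm has two constant parameters, a positive integer $p$ and a rational $0<\epsilon<1$. Put $n:=|E|$ and $W:=\max_e w(e)$. We may assume that $W>0$.

First replace every weight $w(e)$ by $\overline{w}(e):=\lfloor nw(e)/(\epsilon W)\rfloor$, and delete the elements with $\overline{w}(e)=0$. Set $\lambda:=\overline{w}^{\,2}$ and $A:=\emptyset$. In each iteration, examine all common independent sets $I$ with $|I\setminus A|\leq p$ and $|A\setminus I|\leq kp$.

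\textbf{Case 1:} If one of them has $\lambda(I)>\lambda(A)$, replace $A$ by $I$ and start a new iteration.

\textbf{Case 2:} If none has, output $A$.

Each iteration takes $n^{O(kp)}$ oracle calls and arithmetic operations. The integer $\lambda(A)$ increases in Case 1 and is at most $n^3/\epsilon^2$. So the running time is polynomial.

The output is $p$-optimal for $\lambda$. To see this, let $I$ be a common independent set with $|I\setminus A|\leq p$. In each $M_i$, extend $I$ to a maximal independent subset of $A\cup I$. This subset has size at least $|A|$, so it misses at most $p$ elements of $A$. The intersection of the $k$ extensions contains $I$, and it was examined in the last iteration.

In Section \ref{Ratio} we prove the following.

\begin{theorem}\label{locality}
Let $w$ be a positive weight function, let $A$ be $p$-optimal for $w^2$, and let $B$ be any common independent set.
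\begin{itemize}
\item[(i)] If $p\geq k$, then $w(B)\leq\frac{k+1}{2}\,w(A)$.
\item[(ii)] If $k=3$ and $p\geq 3q(1/500)$, then $w(B)\leq 1.9595\,w(A)$.
\end{itemize}
\end{theorem}

Our main result is a direct consequence.

\begin{theorem}\label{main}
For matroids given by independence oracles, weighted $3$-matroid intersection has a deterministic polynomial time algorithm with ratio $1.96$. For every fixed $k$ and $\epsilon'>0$, weighted $k$-matroid intersection has such an algorithm with ratio $(k+1)/2+\epsilon'$.
\end{theorem}
\begin{proof}
Let $B$ be optimal for $w$. There are no loops, so $w(B)\geq W$. Apply Theorem \ref{locality} to $\overline{w}$, the output $A$ and the undeleted part of $B$, and let $\rho$ be the factor it gives. Then
$$(1-\epsilon)w(B)\leq w(B)-\epsilon W\leq\frac{\epsilon W}{n}\,\overline{w}(B)\leq\rho\,\frac{\epsilon W}{n}\,\overline{w}(A)\leq\rho\, w(A).$$
For the first statement take $\epsilon=10^{-4}$. For the second take $\epsilon$ small enough.
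\end{proof}

\section{Approximation ratio of the algorithm}\label{Ratio}
It remains to prove Theorem \ref{locality}. Take $\lambda=w^2$, order $B$ as in Proposition \ref{claws}, and put
\begin{equation}
v_i(b):=\sqrt{y_i(b)},\qquad v(b):=\max_i v_i(b).
\end{equation}
Thus $v(b)=w(a)>0$ for $b\in G_a$. We will bound $w(b)$ by a combination of quantities whose sums over $B$ we control. The first two are
\begin{equation}
S(b):=\sum_{i=1}^k v_i(b),\qquad C(b):=\frac{1}{v(b)}\Big(w(b)^2+v(b)^2-\sum_{i=1}^k v_i(b)^2\Big).
\end{equation}

\begin{lemma}\label{budget1}
We have $S(B)\leq k\,w(A)$ and $C(B)\leq w(A)$.
\end{lemma}
\begin{proof}
By (\ref{segment}) with $t=\theta^2$, the number of $b\in B$ with $v_i(b)>\theta$ is at most the number of $a\in A$ with $w(a)>\theta$. Integrating over $\theta\geq0$ gives $v_i(B)\leq w(A)$, and hence the first bound. For the second, divide (\ref{claw}) by $w(a)$ and sum over $a\in A$.
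\end{proof}

The third quantity is defined for $k=3$. For $\theta>0$, let $g_l^\theta$ be the function $g_l$ of Section \ref{Minor} for the thresholds $s=\theta^2$ and $T=(20\theta)^2$. An element $b$ lies in the corresponding set $B'$ exactly when $v(b)/20\leq\theta<v(b)$. Define
\begin{equation}
K(b):=\frac{1}{19}\int_{v(b)/20}^{v(b)}\big(g_1^\theta(b)+g_2^\theta(b)+g_3^\theta(b)\big)\frac{d\theta}{\theta^2}.
\end{equation}

\begin{lemma}\label{budget2}
If $k=3$ and $p\geq 3q(\delta)$, then $K(B)\leq 3(1+\delta)w(A)$.
\end{lemma}
\begin{proof}
Add the three inequalities of Proposition \ref{window}, multiply by $1/(19\theta^2)$ and integrate over $\theta>0$. The left side becomes $K(B)$. An element $a\in A$ lies in $A'$ exactly when $w(a)/20\leq\theta<w(a)$. So it contributes $3(1+\delta)$ times
$$\frac{w(a)^2}{19}\Big(\frac{20}{w(a)}-\frac{1}{w(a)}\Big)=w(a)$$
to the right side.
\end{proof}

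\begin{lemma}\label{pointwise}
If $k=3$, then every $b\in B$ satisfies
\begin{equation}\label{combination}
w(b)\leq 0.472\,S(b)+0.315\,C(b)+0.076\,K(b).
\end{equation}
\end{lemma}
\begin{proof}
All decimals in this proof are exact. Both sides of (\ref{combination}) are homogeneous of degree one in $w(b),v_1(b),v_2(b),v_3(b)$, and symmetric in the last three. So we may assume that these three are $1\geq\alpha\geq\beta\geq 0$. Writing $w$ for $w(b)$, we have
$$S(b)=1+\alpha+\beta,\qquad C(b)=w^2-\alpha^2-\beta^2.$$

For $1/20\leq\theta<1$, the element $b$ is single if and only if $\theta\geq\alpha$. Let $\chi(\theta)$ be $1$ if $\theta<\alpha$, and $0$ otherwise. In both cases the definition of $g_l$ gives
$$\sum_{l=1}^3 g_l^\theta(b)=3w^2-3\theta^2-\chi(\theta)(1-\theta^2)-\sum_{z}\big(z^2+2\min\{z,\theta\}^2\big).$$
Here and below, $\sum_z$ has the two terms $z=\alpha$ and $z=\beta$.

The density $1/(19\theta^2)$ on $[1/20,1]$ has total mass $1$, and the mean of $\theta^2$ under it is $1/20$. The mean of $\min\{z,\theta\}^2$ is at most
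$$\frac1{19}\int_0^1\min\{z,\theta\}^2\,\frac{d\theta}{\theta^2}=\frac{2z-z^2}{19}.$$
The mean of $\chi(\theta)(1-\theta^2)$ is $\phi(\alpha)/19$, where
$$\phi(\alpha):=\begin{cases}0&\text{if $\alpha\leq 1/20$,}\\ 20.05-\alpha-1/\alpha&\text{if $\alpha>1/20$.}\end{cases}$$
Therefore
$$K(b)\geq 3w^2-0.15-\frac{\phi(\alpha)}{19}-\sum_z\Big(z^2+\frac{4z-2z^2}{19}\Big).$$
Put $h(z):=0.456z-0.383z^2$. Since $0.076=19\cdot 0.004$, the right side of (\ref{combination}) is at least
\begin{equation}\label{threeterms}
\big(0.543w^2+0.4606\big)+h(\beta)+\big(h(\alpha)-0.004\,\phi(\alpha)\big).
\end{equation}

The first term of (\ref{threeterms}) is at least $w$, because $4\cdot 0.543\cdot 0.4606=1.0004232>1$. The function $h$ is nonnegative on $[0,1]$. So the second term is nonnegative, and so is the third if $\alpha\leq 1/20$. If $\alpha>1/20$, then
\begin{eqnarray*}
\alpha\big(h(\alpha)-0.004\,\phi(\alpha)\big)&=&-0.383\alpha^3+0.46\alpha^2-0.0802\alpha+0.004\\
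&=&(1-\alpha)(0.383\alpha^2-0.077\alpha+0.004)+0.0008\alpha.
\end{eqnarray*}
The quadratic factor is positive, since $0.077^2=0.005929$ is less than $4\cdot0.383\cdot0.004=0.006128$. Hence the third term is nonnegative in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locality}]
For (i) we finish as Berman does \cite{Berman}. Every $b\in B$ satisfies
$$2w(b)\leq\frac{w(b)^2+v(b)^2}{v(b)}=C(b)+\sum_{i=1}^k\frac{v_i(b)^2}{v(b)}\leq C(b)+S(b).$$
Summing over $B$ and using Lemma \ref{budget1} gives $2w(B)\leq(k+1)w(A)$.

For (ii), sum (\ref{combination}) over $B$ and apply Lemmas \ref{budget1} and \ref{budget2} with $\delta=1/500$. This gives
$$w(B)\leq\big(1.416+0.315+0.228(1+\delta)\big)w(A)=1.959456\,w(A).\qedhere$$
\end{proof}

The constant $1.96$ was chosen to keep Lemma \ref{pointwise} short, and we do not expect it to be tight. We do not know whether the unweighted ratio $3/2+\epsilon$ can be attained for three matroids with arbitrary weights.

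\end{document}
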